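\documentclass[aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Broken mass from vanishing normal density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldstone counting suggests that mass, the central charge of the Galilei algebra, is spontaneously broken in superfluid helium 4. We replace that argument with a nonperturbative inequality, which holds at any coupling and assumes neither an effective theory nor an order parameter. For a Bose liquid in $d\ge2$ dimensions with finite compressibility and zero normal density, the entanglement asymmetry of mass in a ball of radius $R$ lies, to leading order, between $(\frac{d-1}{2}-h)\log R$ and $\frac{d-1}{2}\log R$. Here $h\ge0$ is the growth rate of a specific measure of long-range entanglement. Whenever $h<\frac{d-1}{2}$, a local operator that carries mass has a nonzero expectation value. We show that $h=0$ follows from scaling properties expected of phonons and of other conventional infrared theories, but we do not derive those properties from a microscopic Hamiltonian.
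\end{abstract}

\maketitle

Picture an infinite sample of liquid helium 4, at rest and in its ground state. Its dynamics are very nearly Galilei invariant, and in the Galilei algebra boosts and translations close on the total mass,
\begin{equation}
[K_i,P_j]=-i\delta_{ij}M \; .
\end{equation}
Bargmann's superselection rule forbids superpositions of different values of $M$~\cite{Bargmann}. Endlich, Nicolis, and Penco argued that helium does not comply~\cite{ENP}. If $M$ is unbroken, the coset construction admits no inverse Higgs constraint and leaves four Goldstone fields. If $M$ is broken it leaves one, as observed.

That argument presupposes that the long-distance physics is the Goldstone theory of some coset. Yet boosts can be broken without any Goldstone particle~\cite{AN}. The argument also does not say how strongly mass is broken.

Later work has not closed these gaps. Anomalies constrain the emergent symmetries of compressible matter~\cite{ETS}. They can also guarantee a massless mode~\cite{DHM}, which, as noted there, is weaker than an expectation value for a charged operator. Rigorous treatments take long-range order as an input~\cite{SW}, or establish it for dilute gases~\cite{OpenAI}, a regime that excludes helium. How superfluid response is related to condensation is an old question~\cite{LSSY}, and it has been proposed that the former does not require the latter~\cite{Saslow}.

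Here we start from the response to mass-conserving probes and prove that mass must be broken, unless the state has a specific kind of unbounded long-range entanglement. The same inequality determines the strength of the breaking.

Let us first spell out our assumptions. We consider identical bosons of mass $m$ in $d\ge2$ spatial dimensions, with $\hbar=1$, so that $M$ is $m$ times the particle number. A state assigns a density matrix $\rho_Y$ to the Fock space of each bounded region $Y$. We take the state to be invariant under translations, rotations, and reflections, with density $n>0$ and with finite von Neumann entropies $S(Y)$. For smooth, compactly supported $f$ and $\vec u$, define
\begin{equation}
N(f)=\sum_i f(x_i) \; , \quad
P(\vec u)=\tfrac12\sum_i\big\{\vec u(x_i),\vec p_i\big\} \; .
\end{equation}
Their variances define three static structure factors,
\begin{align}
\Var N(f)&=\int_k F_N\,|\hat f|^2 \; , \\
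\Var P(\vec u)&=\int_k \big(F_L\,|\hat u_L|^2+F_T\,|\hat u_T|^2\big) \; ,
\end{align}
where $\int_k=\int d^dk/(2\pi)^d$, and $L$ and $T$ label the longitudinal and transverse parts. We assume that the $F$'s are polynomially bounded, and that for some constants $a,b>0$ and $0\le z\le2$,
\begin{equation}
F_N\le a\,k^{2-z} \; , \quad F_L\le b\,k^{z} \; , \quad F_T=o(k^{z}) \; .
\label{hyp}
\end{equation}
The first condition is for all $k$, and the other two are for $k\to0$. We also assume
\begin{equation}
\delta\equiv\tfrac12(d+z-2)>0 \; .
\end{equation}
The Hamiltonian will play no other role.

For a superfluid with short-range forces, standard sum rules~\cite{NP,DS} give \eqref{hyp} with $z=1$. In a ground state each $F$ is the total weight of a positive spectral measure $d\nu(\omega)$, and so by Cauchy--Schwarz
\begin{equation}
F\le\tfrac12\sqrt{\chi\,\kappa} \; , \quad
\chi=2\!\int\!\frac{d\nu}{\omega} \; , \quad
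\kappa=2\!\int\!\omega\,d\nu \; .
\label{sum}
\end{equation}
The $f$-sum rule gives $\kappa_N=nk^2/m$ and $\chi_L=mn$. The moments $\kappa_L$ and $\kappa_T$ measure the energy cost of straining the ground state, and are $O(k^2)$. Two experimental facts supply the rest. The density response $\chi_N(k)$ is bounded, which is what we mean by finite compressibility. And the normal density $\lim_{k\to0}\chi_T(k)$ vanishes. For helium, then, $\delta=1$.

Next we need a measure of symmetry breaking that does not require guessing an order parameter. Let $\mathcal T$ be the average over the phase rotations generated by the number $N_Y$ of particles in $Y$. It erases all coherence between different masses. The \emph{entanglement asymmetry}~\cite{Vaccaro,Ares} is the relative entropy
\begin{equation}
\Delta S(Y)=S(\rho_Y\|\mathcal T\rho_Y)=S(\mathcal T\rho_Y)-S(\rho_Y) \; .
\end{equation}
It cannot decrease when $Y$ is enlarged. We write $\Delta S_R$ for its value on a ball of radius $R$. If $\Delta S_R>0$, the density matrix of the ball has a nonzero block between two different masses, so some bounded local operator of definite nonzero mass has an expectation value. Mass is thus unbroken precisely when $\Delta S_R=0$ for all $R$.

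Our inequality refers to the following geometry. Choose an axis, call $y$ the height along it, and let $Z(\ell;y_1,y_2)$ be the coaxial cylinder of radius $\ell$ between heights $y_1$ and $y_2$. Take a length $w$, a larger length $r=\lambda w$ with $\lambda\ge6$, and a number $0<\epsilon\le1$. Set
\begin{align}
\Lambda&=Z(2r;-5r,0) \; , \nonumber\\
B&=\text{ball of radius $r$ centered at $y=-3r$} \; , \nonumber\\
A&=Z(3w;-6w,-w) \; , \nonumber\\
T&=Z(\epsilon w;-3r,-4w)\setminus AB \; ,
\end{align}
where $B$ is centered on the axis and juxtaposition denotes union. So $\Lambda$ is a tank, $B$ is a large ball deep inside it, $A$ is a small cell just below its lid, and $T$ is a thread joining the two. None of these are physical walls. We call $X=ATB$, and we call $C$ any system that purifies $\rho_\Lambda$. In a pure state, $C$ can be the liquid outside $\Lambda$.

Between the cell and the lid we place a gate $G$, surrounded by a sleeve $E$ and two caps $D$:
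\begin{align}
G&=Z(2w;-w,0) \; , \quad E=Z(3w;-w,0)\setminus G \; , \nonumber\\
D&=Z(3w;-2w,-w)\cup Z(3w;0,w) \; .
\end{align}
With $S(Y|Y')=S(YY')-S(Y')$, define
\begin{align}
I(X\!:\!C)&=S(X)+S(\Lambda)-S(\Lambda\setminus X) \; , \\
\gamma&=S(G|E)+S(G|D) \; .
\end{align}
Both are non-negative. The first is the mutual information between $X$ and $C$. The second depends only on $w$, and is a combination of the type that detects topological order~\cite{KP,LW,SKK}. In a pure state, contributions localized on the boundaries cancel in both.

We can now state the result. \emph{Assume \eqref{hyp}. For each $\lambda$ and $\epsilon$, and all sufficiently large $w$,}
\begin{equation}
\Delta S_{2\lambda w}-\Delta S_w\ \ge\ \delta\log\lambda-I(X\!:\!C)-\gamma-c_0 \; ,
\label{main}
\end{equation}
\emph{where $c_0$ depends only on $d$, $z$, and $ab/n^2$. Moreover, if we define}
\begin{equation}
h=\liminf_{\lambda\to\infty}\ \inf_\epsilon\ \limsup_{w\to\infty}\
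\frac{I(X\!:\!C)+\gamma}{\log\lambda} \; ,
\label{h}
\end{equation}
\emph{then}
\begin{equation}
\delta-h\le\liminf_{R\to\infty}\frac{\Delta S_R}{\log R}
\le\limsup_{R\to\infty}\frac{\Delta S_R}{\log R}\le\delta \; .
\label{rate}
\end{equation}
\emph{In particular, mass is spontaneously broken if $h<\delta$, and $\Delta S_R=(\delta+o(1))\log R$ if $h=0$.}

The idea is to pump $s$ atoms from $B$ to $A$ through the thread. They can be detected near $A$ once $s$ exceeds the local number fluctuations, which are of order $w^\delta$. However, an observer confined to $\Lambda\setminus AG$ cannot know whether the flow stopped in $A$, or went on through the gate and spread over a large ball outside. With no normal component, the incompressible part of this second flow leaves no trace, and the rest goes unnoticed until $s\sim r^\delta$. About $\lambda^\delta$ distinguishable fillings of $A$ thus look the same to our observer. On the other hand, when mass is unbroken and $I(X\!:\!C)$ is small, the mass in $X$ can be inferred from its surroundings, and the mass in $A$ follows by subtraction. The two conclusions conflict at large $\lambda$.

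We now turn this into a proof. We will use strong subadditivity~\cite{LR} and its usual consequences. One is data processing: acting on a system cannot increase its information about another. A second is weak monotonicity, $S(Y|Y')+S(Y|Y'')\ge0$ for disjoint systems. We also need the fact that an integer random variable of variance $V$ has entropy at most~\cite{CT}
\begin{equation}
\tfrac12\log\big[2\pi e\,(V+\tfrac1{12})\big] \; .
\label{integer}
\end{equation}

First we relate asymmetry to inference. For disjoint bounded regions $Y$ and $Y'$, let $S(N_Y|Y')$ be the entropy of the outcome of a measurement of $N_Y$, conditioned on the quantum system $Y'$. In any state,
\begin{equation}
\Delta S(Y)\le S(N_Y|Y')\le\Delta S(Y)+I(Y\!:\!Y'') \; ,
\label{dual}
\end{equation}
where $Y''$ purifies $YY'$. To see this, note that the state of $YY'Y''$ is pure before the measurement, and is again pure for each outcome. In both cases $Y'$ and $YY''$ have equal entropies. This gives the known identity~\cite{Coles}
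\begin{equation}
S(N_Y|Y')=S(\mathcal T\rho_{YY''})-S(\rho_{YY''}) \; ,
\label{coles}
\end{equation}
with $\mathcal T$ acting on $Y$ only. The right-hand side is a relative entropy, and tracing out $Y''$ gives the lower bound in \eqref{dual}. The upper bound follows from $S(\mathcal T\rho_{YY''})\le S(\mathcal T\rho_Y)+S(Y'')$.

Next we build the two flows. The unitary $e^{-isP(\vec u)}$ carries every particle along the flow $\Phi_s$ of $\vec u$. The resulting state of a region depends only on the restriction of $\Phi_{-s}$ to that region.

Fix a smooth radial function $g\ge0$ with unit integral, supported inside the unit ball. Let $g^x_\ell$ be its normalized rescaling to radius $\ell$, centered at $x$. Define
\begin{align}
\vec v^{\,x}&=\vec\nabla\,\nabla^{-2}\big(g^x_r-g^x_{\epsilon w}\big) \; , \\
\vec t^{\;x,x'}&=(\vec x\,'-\vec x)\int_0^1\!d\alpha\; g_{\epsilon w}^{\,x+\alpha(x'-x)} \; .
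\end{align}
By Gauss's law, $\vec v^{\,x}$ vanishes beyond a distance $r$ from $x$. The field $\vec t^{\;x,x'}$ lives within $\epsilon w$ of the segment from $x$ to $x'$, and its divergence is $g^x_{\epsilon w}-g^{x'}_{\epsilon w}$. Let $x_0$, $x_1$, $x_2$ be the points on the axis at heights $-3r$, $-4w$, $2r$, and set
\begin{align}
n\,\vec u&=\vec v^{\,x_0}+\vec t^{\;x_0,x_1} \; , \\
n\,\vec u\,'&=\vec v^{\,x_0}+\vec t^{\;x_0,x_2}-\vec v^{\,x_2} \; .
\end{align}
Then
\begin{equation}
n\,\vec\nabla\!\cdot\vec u=g_r^{x_0}-g_{\epsilon w}^{x_1} \; , \quad
n\,\vec\nabla\!\cdot\vec u\,'=g_r^{x_0}-g_r^{x_2} \; .
\label{div}
\end{equation}
The field $\vec u$ is supported in $X$, below height $-3w$. The difference $n(\vec u\,'-\vec u)=\vec t^{\;x_1,x_2}-\vec v^{\,x_2}$ is supported at distance at least $w$ from
\begin{equation}
W_0\equiv\Lambda\setminus AG \; .
\end{equation}

At fixed $\lambda$ and $\epsilon$ we can write $n\vec u\,'=w^{1-d}\,\vec U(x/w)$, with $\vec U$ smooth, compactly supported, and independent of $w$. The same scaling holds for $\vec u$. Therefore
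\begin{multline}
n^2w^{2\delta}\Var P(\vec u\,')\\
=\int_q w^z\Big[F_L(q/w)|\hat U_L|^2+F_T(q/w)|\hat U_T|^2\Big] \; .
\end{multline}
As $w\to\infty$ the transverse term vanishes, by \eqref{hyp} and dominated convergence. This is the one place where superfluidity enters. By \eqref{div}, the longitudinal term is asymptotically at most
\begin{equation}
b\int_q q^{z-2}\,|\hat g(\lambda q)|^2\,\big|1-e^{5i\lambda q_y}\big|^2
=c_1b\,\lambda^{-2\delta} \; ,
\end{equation}
with $c_1$ finite and dependent only on $d$ and $z$. For large $w$ we thus have
\begin{equation}
\Var P(\vec u\,')\le\tau^{-2} \; , \qquad
\tau\equiv\frac{n\,r^\delta}{\sqrt{2c_1b}} \; .
\label{tau}
\end{equation}

We will only use $0\le s\le\tau$. In the coordinates $x/w$, both flows are generated by fixed vector fields and run for a time $s/(nw^d)=O(w^{\delta-d})$, which tends to zero. So for large $w$ neither flow moves any point by more than $w/2$, and their Jacobian matrices have norm at most 2. Trajectories that end in $W_0$ then never visit the region where $\vec u\ne\vec u\,'$. Hence \emph{the two flows produce exactly the same state on $W_0$}.

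To count the pumped atoms, take a smooth function $0\le f\le1$, of fixed shape in units of $w$, which equals one on $A$ and is supported in $Z(4w;-7w,0)$. After the flow along $\vec u$, the observable $N(f)$ is distributed as $N(f_s)$ was before it, where $f_s=f\circ\Phi_s$. Since $\partial_sf_s=\vec u\cdot\vec\nabla f_s$, its mean obeys
\begin{equation}
\frac{d}{ds}\,n\!\int\! f_s=\int\!\big(g^{x_1}_{\epsilon w}-g_r^{x_0}\big)f_s=1 \; .
\label{mean}
\end{equation}
The last step holds because $f_s=1$ on the support of $g^{x_1}_{\epsilon w}$, while $f_s=0$ on $B$. The function $f_s$ is bounded by one, has support of volume $O(w^d)$, and has gradient $O(1/w)$. By \eqref{hyp} and H\"older's inequality,
\begin{equation}
\Var N(f_s)\le a\,\|f_s\|_2^{\,z}\,\|\vec\nabla f_s\|_2^{\,2-z}
\le c_2a\,w^{2\delta}\equiv\sigma^2 ,
\label{sigma}
\end{equation}
where $c_2$ also depends only on $d$ and $z$.

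Let $p$ be the largest non-negative integer with $2^p\sigma\le\tau$, or zero if there is none. In either case
\begin{equation}
p\log2\ \ge\ \delta\log\lambda-\tfrac12\log\big(8c_1c_2\,ab/n^2\big) \; .
\label{p}
\end{equation}
Draw $j$ uniformly from $\{0,\dots,2^p-1\}$, record it in a classical register $J$, and apply $e^{-ij\sigma P(\vec u)}$ to the liquid. With $W=\Lambda\setminus A=W_0G$, the chain rule in this ensemble reads
\begin{equation}
S(N_A|W)=S(N_A|WJ)+I(J\!:\!N_AW)-I(J\!:\!W) \; .
\label{chain}
\end{equation}
All these entropies are finite, since we are mixing finitely many states whose local entropies are those of deformed bounded regions. We now bound the four terms by properties of the \emph{original} state.

\begin{enumerate}
\item
An observer in $W$ can measure the number of particles in $X\setminus A$. Given that number, $N_A$ and $N_X$ determine each other. Data processing then gives
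\begin{equation}
S(N_A|W)\le S(N_X|\Lambda\setminus X) \; .
\label{one}
\end{equation}
The pump acts within $X$ and conserves $N_X$, so the right-hand side has the same value as in the original state. Now $X$ fits in the ball of radius $2r$ centered at height $-2r$. By \eqref{dual},
\begin{equation}
S(N_A|W)\le\Delta S_{2r}+I(X\!:\!C) \; .
\end{equation}

\item
For each $j$, the lower bound in \eqref{dual} shows that $S(N_A|W)$ is at least the asymmetry of $A$ in the $j$-th state. The cell contains the ball of radius $w$ centered at height $-2w$, which the pump does not touch. Therefore
\begin{equation}
S(N_A|WJ)\ge\Delta S_w \; .
\end{equation}

\item
$N(f)$ is the sum of $N_A$ and an observable in $W$. By \eqref{mean} and \eqref{sigma}, for given $j$ the variable $(N(f)-n\int f)/\sigma$ has mean $j$ and variance at most one. Rounding it gives an integer estimate $\hat\jmath$ with mean square error at most $9/4$. By \eqref{integer}, the entropy of $j-\hat\jmath$ is less than 2, and so is the entropy of $j$ given $\hat\jmath$. Thus
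\begin{equation}
I(J\!:\!N_AW)\ge p\log2-2 \; .
\end{equation}

\item
Write $I(J\!:\!W)=I(J\!:\!W_0)+I(J\!:\!G|W_0)$. The second term equals $S(G|W_0)-S(G|W_0J)$. Since $E\subset W_0$, we have $S(G|W_0)\le S(G|E)$. Since $D$ is disjoint from $GW_0$, weak monotonicity gives $-S(G|W_0J)\le S(G|D)$. The pump does not touch $GED$, and so
\begin{equation}
I(J\!:\!G|W_0)\le\gamma \; .
\end{equation}
This way of bounding hidden information comes from the theory of topological order~\cite{Kim,SKK}.

In the first term we may replace $\vec u$ by $\vec u\,'$. Let $|\Omega\rangle$ purify the original state on a bounded region that contains $\Lambda$ and the support of $\vec u\,'$. By data processing, $I(J\!:\!W_0)$ is at most the entropy of the uniform mixture of the vectors $e^{-ij\sigma P(\vec u\,')}|\Omega\rangle$. This equals the entropy of the first factor in the pure state
\begin{equation}
2^{-p/2}\sum_j|j\rangle\otimes e^{-ij\sigma P(\vec u\,')}|\Omega\rangle \; .
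\end{equation}
Regard that factor as $p$ qubits, one for each binary digit $l=0,\dots,p-1$ of $j$. The unitaries commute, so the smaller eigenvalue of the density matrix of qubit $l$ is
\begin{equation}
\tfrac12\Big(1-\big|\big\langle e^{i2^l\sigma P(\vec u\,')}\big\rangle\big|\Big)
\le\frac{4^l\sigma^2}{4\tau^2}\le4^{\,l-p-1} .
\end{equation}
Here we used $1-\cos x\le x^2/2$ and \eqref{tau}. If $H_2$ denotes the binary entropy, subadditivity gives
\begin{equation}
I(J\!:\!W_0)\le\sum_{i\ge2}H_2(4^{-i})<1 \; .
\end{equation}
\end{enumerate}

Inserting the four bounds in \eqref{chain}, we find
\begin{equation}
\Delta S_{2r}+I(X\!:\!C)\ \ge\ \Delta S_w+p\log2-3-\gamma \; .
\end{equation}
By \eqref{p}, this proves \eqref{main}, with
\begin{equation}
c_0=3+\tfrac12\log\big(8c_1c_2\,ab/n^2\big) \; .
\end{equation}

The lower bound in \eqref{rate} follows by iteration. We may assume that $h$ is finite. Given $\eta>0$, there are arbitrarily large $\lambda$, each with some $\epsilon$, for which $I(X\!:\!C)+\gamma\le(h+\eta)\log\lambda$ at all large $w$. Apply \eqref{main} at $w$, $2\lambda w$, $(2\lambda)^2w$, and so on, and use the monotonicity of $\Delta S_R$ between these radii. The result is
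\begin{equation}
\liminf_{R\to\infty}\frac{\Delta S_R}{\log R}\ge
\frac{(\delta-h-\eta)\log\lambda-c_0}{\log2\lambda} \; .
\end{equation}
Now send $\lambda\to\infty$ and then $\eta\to0$.

For the upper bound, let $Y$ be a ball of radius $R$ and $Y'$ the surrounding shell out to $2R$. Take a smooth $f$ of fixed shape in units of $R$, equal to one on $Y$ and supported in $YY'$. Then $N(f)-N_Y$ is an observable in $Y'$. Call $Q$ its value rounded to the nearest integer. The integer $N_Y+Q$ differs from $N(f)$ by at most $\frac12$, so its variance is $O(R^{2\delta})$. By \eqref{dual}, data processing, and \eqref{integer},
\begin{equation}
\Delta S_R\le S(N_Y|Q)\le S(N_Y+Q)\le\delta\log R+O(1) \; .
\end{equation}
This completes the proof.

How restrictive is the condition $h<\delta$? The chain rule and the positivity of mutual information give
\begin{equation}
I(X\!:\!C)\le I(A\!:\!C)+I(B\!:\!AC)+I(T\!:\!C|AB) \; .
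\end{equation}
The first term is at most the mutual information between $A$ and everything outside $Z(4w;-7w,0)$. The second is at most that between $B$ and everything outside the concentric ball of radius $2r$. Like $\gamma$, each of these two quantities refers to a single fixed shape, with no dependence on $\lambda$ or $\epsilon$ other than through its size. It follows that $h=0$ whenever both of these conditions hold:
\begin{enumerate}
\item[(i)] The three fixed-shape quantities stay bounded as their shapes are dilated.
\item[(ii)] A thin enough thread carries bounded information. That is, $\inf_\epsilon\limsup_{w}I(T\!:\!C|AB)$ is bounded in $\lambda$.
\end{enumerate}

We have not proved (i) and (ii) for the helium Hamiltonian, and the following reasons to expect them are heuristic. Condition (i) is dimensional analysis, for a pure phase that flows to a scale-invariant theory in which these quantities are finite. As for (ii), a thin thread should decouple unless the theory has operators that can be localized on a spatial line. For a free phonon, the long-distance R\'enyi mutual information of a region is governed by its capacitance in $d+1$ dimensions~\cite{Cardy}, and the capacitance of a thread tends to zero with its thickness when $d\ge2$. The same expectations apply if the phonon is accompanied by an interacting conformal sector, or by topological order with finitely many anyon types. Neither possibility is covered by the coset argument.

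The alternative found in~\cite{ENP} now has a nonperturbative form. Suppose that a homogeneous, isotropic Bose ground state has short-range forces and finite compressibility, and leaves mass unbroken. Then either $h\ge\frac{d-1}2$, or $\chi_T(k)$ does not tend to zero. In the second case, \eqref{sum} shows that there are transverse excitations with $\omega^2\le\kappa_T/\chi_T=O(k^2)$ along a sequence $k\to0$. These play the part of the unwanted boost Goldstones. In helium the second case is excluded by experiment, so keeping mass unbroken would require $h\ge1$.

When $h=0$, eq.~\eqref{rate} gives $\Delta S_R\simeq\log R$ for helium, and $\frac{d-1}2\log R$ in general dimension. This coefficient is known from calculations in the Goldstone effective theory, where the symmetry is taken to be broken from the outset~\cite{MG,CHMP,BGV}. Here it comes out together with the breaking itself.

The ideal Bose gas provides an exact check. In its coherent ground state $F_N=n$, $F_L=nk^2/4$, and $F_T=0$, so $z=2$ and $\delta=d/2$. The state factorizes over regions, so $h=0$. The asymmetry is the entropy of a Poisson distribution, $\frac d2\log R+O(1)$, and both sides of \eqref{rate} are attained. At the other extreme, our formula for $\delta$ vanishes for $(d,z)=(1,1)$ and $(2,0)$. These values correspond to two familiar ground states without a condensate: the one-dimensional hard-core gas~\cite{LSSY}, and the planar gas with logarithmic interactions~\cite{MC}.

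Notice that we have not identified the mass carried by the order parameter. One should not expect to do so from these hypotheses, since a superfluid of tightly bound pairs has the same kind of response as a superfluid of atoms.

One might also object that a sealed container holds a definite number of atoms, so that $\Delta S_R=0$ identically. The infinite-volume limit of such states is an average over phases, and in it \eqref{main} is satisfied through the entanglement terms. Our proof still says something useful there. Stopping at \eqref{one} and using \eqref{coles}, we get
\begin{equation}
S(\rho_{XC}\|\mathcal T\rho_{XC})\ \ge\ \delta\log\lambda-\gamma-c_0 \; ,
\end{equation}
with $\mathcal T$ acting on $X$ only. If $\gamma$ stays bounded, the coherence between different masses of $X$, relative to the distant reference $C$, is therefore unbounded. This statement needs no assumption about the mutual information.

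Two questions remain open:
\begin{enumerate}
\item Does $h<\delta$ hold in every pure ground state of a short-range Hamiltonian that obeys \eqref{hyp}? If so, superfluid response alone would imply that mass is broken.
\item Can the argument be extended to a superfluid fraction strictly between zero and one, as in a supersolid? There the pump would have to move the superfluid component without dragging the normal one.
\end{enumerate}

\end{document}
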